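\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ECT}{\operatorname{ECT}}
\newcommand{\PHT}{\operatorname{PHT}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand\define[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[How Few Directions Determine a Shape?]{How Few Directions Determine a Shape?\\ The Optimal Exponent for Euler Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
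\keywords{Euler characteristic transform, persistent homology transform, shape reconstruction, query complexity}

\begin{document}

\begin{abstract}
Consider the simplicial complexes in $\R^d$ in which every vertex can be observed from a whole $\delta$-ball of directions, and at most $k$ vertices can be observed from any one such ball.
Curry, Mukherjee and Turner proved that such a shape is determined by $O_d\big((k/\delta^{d-1})^{2d}\big)$ of its Euler curves or persistence diagrams.
We lower the exponent from $2d$ to $d-1$, with directions chosen adaptively and with no general position hypothesis.
For Euler curves the new exponent is optimal in every dimension: when $\delta\le 1/3$, some shapes require $k^{d-1-o(1)}$ directions.
In dimensions two and three, with $\delta\le1/3$ fixed, the answer is $\Theta(k^{d-1})$ for both Euler curves and persistence diagrams.
If the directions must be chosen in two rounds, as in the original theorem, then the exponent $d$ suffices, and it is optimal for both summaries when $d\ge3$.
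\end{abstract}

\maketitle

\section{Introduction}

A direction $v\in S^{d-1}$ filters a shape $K\subset\R^d$ by height.
Recording the Euler characteristics of the sublevel sets gives an \define{Euler curve}, and recording their homology gives a \define{persistence diagram} in each degree.
Letting $v$ vary produces the Euler Characteristic Transform (ECT) and the Persistent Homology Transform (PHT), which Turner, Mukherjee and Boyer~\cite{TMB} introduced as tools for the statistical comparison of shapes.
Neither transform loses information, as was deduced from Schapira's inversion formula~\cite{Sch} in~\cite{CMT} and in~\cite{GLM}.

A computation can only use finitely many directions, so one wants to know how many are needed when the shape is unknown.
Curry, Mukherjee and Turner studied this question for a class $\cK(d,\delta,k)$ of embedded simplicial complexes, recalled in Definition~\ref{defn:class}.
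Its members have $O_d(k/\delta^{d-1})$ vertices.
Their main result~\cite[Theorem 7.14]{CMT} is that
\[
\big((d-1)k+1\big)\Big(1+\frac3\delta\Big)^d+O\Big(\frac{d^{d+1}k^{2d}}{\delta^{2d(d-1)}}\Big)
\]
directions suffice for either transform.
A first round of directions locates the vertices, and a second round visits every order in which a height function can list them.

To our knowledge this has remained the best bound for the class.
Much of the later work concerns \emph{verbose} descriptors, which also record the simplices that cause no change in topology.
For these there are efficient methods for graphs~\cite{Belton,FMMSW22} and for simplicial complexes~\cite{FMMSW25,OS}.
They rely on counting the cofaces of a given dimension, and Ophelders and Schenfisch~\cite{OS} note that they know no way to obtain such counts from ordinary descriptors, short of reconstructing the whole complex.
For ordinary Euler curves, \cite{FMMSW18} gives a linear number of directions for a plane graph that is known in advance, and describes the difficulties when it is not.
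Lower bounds for sets of directions that single out one complex are studied in~\cite{FMS,FMMM}.
The basic obstruction in~\cite{FMS} for ordinary descriptors is a competitor with an extra, barely visible vertex, which is what the class $\cK(d,\delta,k)$ rules out.

Our main result, Theorem~\ref{thm:main}, is that
\[
O_d\Big(\Big(\frac{k}{\delta^{d-1}}\Big)^{d-1}\Big)
\]
directions suffice for either transform, when each direction may depend on the earlier answers.
In the plane this replaces $k^4/\delta^4$ by $k/\delta$, and in space it replaces $k^6/\delta^{12}$ by $k^2/\delta^4$.
We keep the method of~\cite{CMT} for finding the vertices.
The new ingredient is Theorem~\ref{thm:known-vertices}: every embedded complex on $n$ known points can be reconstructed from $O_d(n^{d-1})$ individual values of its ECT.
Section~\ref{sec:cones} prepares the proof, which passes to links of vertices until it reaches a problem about planar graphs.

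For Euler curves the exponent $d-1$ cannot be lowered.
Theorem~\ref{thm:lower} gives, for $d\geq3$ and $\delta\le1/3$, a shape that cannot be told apart from the rest of $\cK(d,\delta,k)$ with fewer than
\[
k^{d-1}e^{-O_d(\sqrt{\log k})}
\]
Euler curves, even by someone who knows the shape in advance.
In dimensions two and three, Theorem~\ref{thm:low-dim} gives the lower bound $\Omega(k^{d-1})$ for both transforms.

Our procedure uses more than two rounds, so we also determine what is possible in the two-round setting of~\cite{CMT}.
A short argument lowers the exponent there from $2d$ to $d$, and Theorem~\ref{thm:two-round} shows that $d$ is optimal for both transforms when $d\ge3$.

These optimality statements concern growth in $k$, or in the number of vertices.
We do not determine the best exponent of $1/\delta$ for $d\geq3$, or the best exponent of $k$ for the PHT with unlimited rounds when $d\ge4$.

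\section{Background on the Two Transforms}

Throughout, $d\ge2$ and $k\ge1$ are integers, $0<\delta\le1$, and $B(v,\delta)$ is an open geodesic ball in $S^{d-1}$.
The constants in $O_d$, $\Omega_d$ and $\Theta_d$ depend only on $d$.
A \define{complex} is a finite geometric simplicial complex in $\R^d$.
We use the same letter for its underlying set, its \define{shape}.
As in~\cite{CMT}, the object to be determined is the shape and not the triangulation.

We write $\chi$ for the additive Euler characteristic of semialgebraic sets, which takes the value $(-1)^j$ on an open $j$-cell and is the usual one on compact sets.
If $P^\circ$ is the relative interior of a convex polyhedron $P$ and $H$ is a closed half-space, then
\begin{equation}\label{eq:open}
\chi(P^\circ\cap H)=
\begin{cases}(-1)^{\dim P}&\text{if }P\subseteq H,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, in the second case $P^\circ\cap H$ is empty or consists of two open cells of consecutive dimensions.

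\begin{defn}
Let $K_{v,t}=\{p\in K\mid v\cdot p\le t\}$.
The \define{Euler curve} of $K$ in direction $v$ is $t\mapsto\ECT(K)(v,t)=\chi(K_{v,t})$.
We write $\PHT(K)(v)$ for the persistence diagrams of the filtration $(K_{v,t})_t$ in all degrees, over a fixed field and with diagonal points discarded.
An \define{Euler critical value} in direction $v$ is a discontinuity of the Euler curve.
A \define{homological critical value} is a finite coordinate of a point of $\PHT(K)(v)$.
\end{defn}

For a set $S$ of vertices, let $K[S]$ be the subcomplex it induces.
If $S$ consists of the vertices with $v\cdot x\le t$, then $K[S]$ is a deformation retract of $K_{v,t}$~\cite[\S VI.3]{EH}.
Both transforms can therefore be computed from these subcomplexes, and every critical value is the height of a vertex.
The diagrams in a direction determine the Euler curve in that direction.

\begin{defn}[{\cite[Definition 7.5]{CMT}}]\label{defn:class}
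A vertex $x$ is \define{observable} in direction $v$ if $v\cdot x$ is an Euler critical value in direction $v$.
The class $\cK(d,\delta,k)$ consists of the complexes in $\R^d$ such that
\begin{enumerate}
\item each vertex is \define{$\delta$-observable}, that is, observable in every direction of some ball $B(v,\delta)$; and
\item for each ball $B(v,\delta)$, at most $k$ vertices are observable in some direction of that ball.
\end{enumerate}
The class $\cK^H(d,\delta,k)$ is defined in the same way with homological critical values.
\end{defn}

Euler critical values are homological critical values.
Hence a complex with at most $k$ vertices, all of them $\delta$-observable in the Euler sense, lies in both classes.

\begin{defn}
A \define{strategy} chooses directions one at a time, each as a function of the answers received so far, and then names the shape.
Let $N_{\ECT}(d,\delta,k)$ be the least worst-case number of directions used by a strategy that is correct on $\cK(d,\delta,k)$ when the answers are Euler curves.
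Let $N_{\PHT}(d,\delta,k)$ be the corresponding number for $\cK^H(d,\delta,k)$ and persistence diagrams.
A \define{two-round strategy} asks for a fixed set of directions and then for one further set, which may depend on the answers.
The least numbers for such strategies are $N^{(2)}_{\ECT}$ and $N^{(2)}_{\PHT}$.
We omit the subscript in statements that hold for both transforms.
\end{defn}

The next proposition is the pigeonhole argument of~\cite[Lemma 7.1 and Proposition 7.11]{CMT}, in the form that we need.
Fix a maximal set $Z\subset S^{d-1}$ with pairwise distances at least $\delta/2$, and put $\nu=|Z|$.
The balls $B(z,\delta/2)$ cover the sphere, and comparing volumes gives $\nu=O_d(\delta^{1-d})$.

\begin{prop}[Locating the Vertices]\label{prop:vertices}
A complex in $\cK(d,\delta,k)$ has at most $k\nu$ vertices, and they are determined by its Euler curves in a fixed set of at most $dk\nu$ directions.
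The same holds for $\cK^H(d,\delta,k)$ and persistence diagrams.
\end{prop}

\begin{proof}
For $z\in Z$ choose a set $V_z\subset B(z,\delta/2)$ of $(d-1)k+1$ directions, any $d$ of which are linearly independent.
Let $X_z$ be the set of $p\in\R^d$ such that $v\cdot p$ is a critical value in direction $v$ for every $v\in V_z$.
Every $\delta$-ball contains some $V_z$, so by condition (1) every vertex lies in some $X_z$.

Conversely, let $p\in X_z$.
For each $v\in V_z$ there is a vertex $x$ with $v\cdot x=v\cdot p$, and $x$ is one of the at most $k$ vertices observable in $B(z,\delta)$.
One such vertex occurs for $d$ of the directions, and so equals $p$.
Thus $|X_z|\le k$ and the vertex set is $\bigcup_zX_z$.
\end{proof}

\section{Reconstruction of Cones from Their Indices}\label{sec:cones}

We will reconstruct a complex one vertex at a time, in order of height.
When a vertex is reached, the shape is already known below it, and the task is to find the rest of its tangent cone.
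In this section we formulate that task so that it can be solved by induction on dimension.

A sweep combined with a radial binary search is used for verbose descriptors in~\cite{FMMSW22,OS}, and differences between nearby directions are used in~\cite{Belton,FMMSW25}.
We borrow both ideas.
Euler characteristics do not see the triangulation, so our induction has to be carried out with underlying sets.

\begin{defn}
Let $E$ be a finite-dimensional real vector space and $Y\subset E\setminus\{0\}$ a finite set.
We always discard repetitions, so that distinct elements of $Y$ span distinct rays.
A \define{$Y$-cone} is the support $C$ of a finite simplicial fan, possibly empty, whose rays are spanned by elements of $Y$.
A linear functional $v$ is \define{generic} if it vanishes at no element of $Y$.
The \define{index} of $C$ at a generic $v$ is
\[
\iota_C(v)=\chi(C\cap\{v\le0\}).
\]
\end{defn}

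This is Banchoff's index of a vertex~\cite{Ban}.
By~\eqref{eq:open} it equals $\sum(-1)^{\dim\sigma}$, summed over the cones $\sigma$ of the fan on all of whose generators $v$ is negative.
The zero cone is included in the sum.

\begin{defn}
For $p\in E\setminus\{0\}$, the \define{quotient of $C$ at $p$} is
\[
C/p=\{z+\R p\mid p+sz\in C\text{ for all small }s>0\}\subseteq E/\R p.
\]
We write $Y/p$ for the set of nonzero images of elements of $Y$ in $E/\R p$.
\end{defn}

Near $p$, the set $C$ coincides with the preimage of $C/p$.
If $p\notin C$, then $C/p$ is empty.
If $p\in C$, then after a stellar subdivision $p$ spans a ray of the fan, and the images of the cones containing $p$ form a simplicial fan with support $C/p$.
In both cases $C/p$ is a $(Y/p)$-cone.

\begin{lem}[Crossing a Wall]\label{lem:wall}
Let $y\in Y$, and let $v$ be a functional on $E/\R y$ that is generic for $Y/y$, regarded also as a functional on $E$.
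Let $w$ be a functional on $E$ with $w(y)>0$.
For all $\eps>0$ below a bound depending only on $Y$, $v$ and $w$, the functionals $v\pm\eps w$ are generic and
\[
\iota_C(v+\eps w)-\iota_C(v-\eps w)=\iota_{C/y}(v)-\iota_{C/(-y)}(v).
\]
\end{lem}

\begin{proof}
Take $\eps$ so small that $v\pm\eps w$ and $v$ have the same signs on $Y\setminus\R y$.
Subdivide the fan so that each of $y$ and $-y$ spans a ray if it lies in $C$.
Cones containing neither vector contribute equally to the two indices on the left.
Cones containing $y$ contribute nothing at $v+\eps w$, and a total of $-\iota_{C/y}(v)$ at $v-\eps w$.
Cones containing $-y$ contribute a total of $-\iota_{C/(-y)}(v)$ at $v+\eps w$, and nothing at $v-\eps w$.
\end{proof}

\begin{defn}
In a \define{completion problem} we are given $E$, $Y$, a generic functional $h\neq0$, and the part $C\cap\{h<0\}$ of an unknown $Y$-cone $C$.
A \define{query} returns $\iota_C(v)$ for a generic $v$ of our choice.
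For $j\ge2$ and $n\ge1$, let $q_j(n)$ be the least number of adaptive queries that suffices to find $C$ in every completion problem with $\dim E=j$ and $|Y|\le n$.
\end{defn}

One query decides whether $C$ is empty.
This is in doubt only when the given part is empty, and then $\iota_C(h)$ is $0$ for empty $C$ and $1$ otherwise.

\subsection{Reducing the Dimension}

Given a completion problem, choose a functional $f$, independent of $h$, such that $f/h$ takes different values on any two linearly independent elements of $Y$.
Let $y_1,\dots,y_r$ be the elements of $Y$ on which $h$ is positive, ordered so that the numbers $t_i=f(y_i)/h(y_i)$ increase.
The functional $h_i=f-t_ih$ descends to $E/\R y_i$, where it is generic for $Y/y_i$.

\begin{lem}[Sweeping]\label{lem:sweep}
Let $C$ and $C'$ be $Y$-cones that agree on $\{h<0\}$.
Let $1\le i\le r+1$, and suppose that $C/y_l=C'/y_l$ for all $l<i$.
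If $i\le r$, then $C/y_i$ and $C'/y_i$ agree on $\{h_i<0\}$.
If $i=r+1$, then $C$ and $C'$ agree away from the origin.
\end{lem}

\begin{proof}
We begin with a local claim.
Let $\phi\ne0$ be a functional whose kernel contains no two linearly independent elements of $Y$.
Let $p\in\ker\phi$ be nonzero and not a positive multiple of an element of $Y$.
We claim that if $C$ and $C'$ agree near $p$ on the side $\{\phi<0\}$, then they agree near $p$.

Let $U,U'\subseteq E$ be the preimages of $C/p$ and $C'/p$.
They agree on $\{\phi<0\}$.
If $p\in C$, then $p$ is in the relative interior of a cone of the fan of dimension at least two.
The set $U$ is invariant under translation by the span of that cone, and the span is not contained in $\ker\phi$.
So $U$ is invariant along a line $\R u$ with $\phi(u)<0$.
This also holds if $p\notin C$, since $U$ is then empty.
Likewise $U'$ is invariant along a line $\R u'$ with $\phi(u')<0$.
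Given $z\in E$, rescale $u$ and $u'$ so that $\phi$ is negative at $z+u$ and $z+u'$.
Then
\begin{align*}
\one_U(z)&=\one_U(z+u)=\one_{U'}(z+u)=\one_{U'}(z+u+u')\\
&=\one_U(z+u+u')=\one_U(z+u')=\one_{U'}(z+u')=\one_{U'}(z),
\end{align*}
which proves the claim.

Let $\Delta$ be the closure of the symmetric difference of $C$ and $C'$.
By the claim with $\phi=h$, the closed cone $\Delta$ has no nonzero point in $\{h\le0\}$.
Hence $\Delta_1=\Delta\cap\{h=1\}$ is compact.
If it is empty, both conclusions hold.

Otherwise let $p$ minimize $f$ on $\Delta_1$, and put $\phi=f-f(p)h$.
The two cones agree on $\{h>0,\ \phi<0\}$, but not near $p$.
By the claim, $p$ is a positive multiple of some $y_l$.
Then $C/y_l\ne C'/y_l$, so $i\le l\le r$ and $f(p)\ge t_i$.
Thus $C$ and $C'$ agree on $\{h>0,\ h_i<0\}$.
This set contains $y_i+sz$ whenever $h_i(z)<0$ and $s>0$ is small, which completes the proof.
\end{proof}

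\begin{prop}\label{prop:recursion}
For $j\ge3$ we have $q_j(n)\le1+2n\,q_{j-1}(n)$.
\end{prop}

\begin{proof}
Decide whether $C$ is empty, and then find $C/y_1,\dots,C/y_r$ in turn.
When we reach $y_i$, Lemma~\ref{lem:sweep} shows that $(C/y_i)\cap\{h_i<0\}$ is already determined.
So finding $C/y_i$ is a completion problem in dimension $j-1$.
The quotient $C/(-y_i)$ is known because $h(-y_i)<0$.
By Lemma~\ref{lem:wall}, each query to $C/y_i$ can therefore be answered with two queries to $C$.
At the end, Lemma~\ref{lem:sweep} determines $C$.
\end{proof}

\subsection{Cones in Dimensions Two and Three}

In dimension two a completion problem is a search on a line.
The set
\[
I=\{f(p)\mid p\in C,\ h(p)=1\}
\]
is a finite union of disjoint closed intervals, which may be single points or unbounded.
We count a single point as both a left and a right endpoint.

\begin{lem}\label{lem:line}
Suppose $\dim E=2$.
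Three queries determine whether $C$ is empty, and how many left and right endpoints $I$ has.
After that, one query decides whether the $s$-th left endpoint, or the $s$-th right endpoint, is less than $t$, for any given $s$ and any $t$ outside a fixed finite set.
The positions of the endpoints then determine $C$.
\end{lem}

\begin{proof}
A nonzero point of $C\cap\ker h$ is interior to a two-dimensional cone of the fan, so it lies in the closure of the given part.
Hence $C\cap\{h\le0\}$ is known after the emptiness query.
For $t$ not of the form $f(y)/h(y)$ with $y\in Y$, additivity gives
\[
\iota_C(f-th)=\chi\big(C\cap\{h\le0,\ f\le th\}\big)-\chi\big(I\cap(-\infty,t]\big).
\]
A compact interval has $\chi=1$ and a closed half-line has $\chi=0$.
So this query counts the left endpoints below $t$.
In the same way $th-f$ counts the right endpoints above $t$.
Taking $|t|$ large gives the two totals.
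The endpoints determine $I$ unless there are none.
In that case $I$ is $\R$ or $\varnothing$, according as $C$ does or does not contain $\ker h$.
\end{proof}

An ordinary binary search for each endpoint would cost a factor of $\log n$.
We avoid this loss in dimension three, using the fact that there are only exponentially many cones.

\begin{thm}[Ajtai, Chv\'atal, Newborn and Szemer\'edi~\cite{ACNS}]\label{thm:ACNS}
Let a simple graph on $n$ vertices be drawn in the plane, its edges being arcs any two of which meet at most once.
Then it has at most $10^{13n}$ crossing-free subgraphs.
\end{thm}

\begin{lem}\label{lem:count}
If $\dim E=3$ and $|Y|\le n$, then there are at most $2^{47n}$ $Y$-cones.
\end{lem}

\begin{proof}
We count fans.
Two simplicial cones meet exactly in the face spanned by their common generators if and only if some functional vanishes on those generators, is positive on the other generators of the first cone, and is negative on the other generators of the second.
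The common generators are linearly independent, so this condition survives a small perturbation of $Y$.
We may therefore assume that $Y$ is in general position.

Draw the complete graph on the corresponding points of $S^2$, using shortest arcs, and project it stereographically.
A nonempty fan is specified by a set of vertices, a crossing-free graph on them, and a set of regions of that graph.
There are at most $2n$ regions.
By Theorem~\ref{thm:ACNS}, the number of fans is at most $1+2^n10^{13n}2^{2n}\le2^{47n}$.
\end{proof}

The next proof searches at the median of the remaining candidates, a device familiar from Fredman's work on sorting~\cite{Fre}.

\begin{prop}\label{prop:base}
We have $q_3(n)\le243n$.
\end{prop}

\begin{proof}
Follow the procedure of Proposition~\ref{prop:recursion}, and treat the two-dimensional quotients by Lemma~\ref{lem:line}.
Subdivide the fan of $C$ so that every element of $Y\cap C$ spans a ray.
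Its two-dimensional cones are the edges of a simple planar graph, so there are at most $3n$ of them.
Each gives a ray in at most two of the quotients $C/y_i$, and each such ray gives at most two endpoints.
So there are at most $12n$ endpoints to locate in all.

Let $\cW$ be the set of $Y$-cones that have the given negative part and are consistent with all answers so far.
Once the first three queries to $C/y_i$ have been made, all members of $\cW$ have the same earlier quotients and the same numbers of left and right endpoints at $y_i$.
The position of the next endpoint to be located is therefore a function $\xi\colon\cW\to\R$.
Choose a value $\xi^*$ such that each of $\{\xi<\xi^*\}$ and $\{\xi>\xi^*\}$ contains at most half of $\cW$.
Two queries to $C/y_i$, with $t$ just below and just above $\xi^*$, decide whether $\xi(C)$ is less than, equal to or greater than $\xi^*$.

Such a step either locates an endpoint or removes at least half of $\cW$.
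The set $\cW$ always contains $C$ and never grows.
By Lemma~\ref{lem:count}, there are at most $12n+47n$ steps in the whole procedure.
The number of queries to $C$ is thus at most $1+2(3n+2\cdot59n)\le243n$.
\end{proof}

\section{The Sufficiency of $O(n^{d-1})$ Directions}

We now return to complexes.
The first statement needs neither observability nor general position, and it uses only one value from each Euler curve.

\begin{thm}\label{thm:known-vertices}
Let $X\subset\R^d$ be a known set of $n\ge1$ points.
The shape of any complex $K$ with vertices in $X$ can be determined from at most $122\,(2n)^{d-1}$ adaptively chosen values $\ECT(K)(v,t)$.
\end{thm}

\begin{proof}
Let $E=\R^d\times\R$ and $Y=X\times\{1\}$, and let $h$ be the last coordinate.
The cone $C$ over $K\times\{1\}$, with the origin included, is a $Y$-cone that misses $\{h<0\}$.
Its index at a generic functional $(p,s)\mapsto w\cdot p-ts$ is
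\[
1-\chi(K\cap\{w\cdot p\le t\}).
\]
A small perturbation does not change the index, so we may assume $w\ne0$.
Each query is then answered by one value of the ECT, and $q_{d+1}(n)$ values determine $K$.
Proposition~\ref{prop:recursion} gives $q_j(n)+1\le2n(q_{j-1}(n)+1)$, and Proposition~\ref{prop:base} gives $q_3(n)+1\le122\cdot2n$.
The bound follows by induction.
\end{proof}

Combining this with the location of the vertices gives our main theorem.

\begin{thm}\label{thm:main}
For either the $\ECT$ or the $\PHT$,
\[
N(d,\delta,k)\le dk\nu+122\,(2k\nu)^{d-1}=O_d\Big(\Big(\frac{k}{\delta^{d-1}}\Big)^{d-1}\Big).
\]
With only two rounds,
\[
N^{(2)}(d,\delta,k)\le dk\nu+2\sum_{j=0}^d\binom{k\nu-1}{j}=O_d\Big(\Big(\frac{k}{\delta^{d-1}}\Big)^{d}\Big).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:vertices}, a first round of at most $dk\nu$ directions gives the vertex set $X$, and $n=|X|\le k\nu$.
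Persistence diagrams determine Euler curves, so Theorem~\ref{thm:known-vertices} proves the first bound for both transforms.

For the second, recall that $\ECT(K)(v,t)=\chi(K[S])$ depends only on the subset $S\subseteq X$ cut off by the half-space.
At most $2\sum_{j=0}^d\binom{n-1}{j}$ subsets of an $n$-point set in $\R^d$ arise in this way~\cite{Cov}.
In the second round, ask for one direction that realizes each of them.
The answers give every value of $\ECT(K)$, and hence determine $K$.
\end{proof}

\section{The Necessity of $n^{d-1-o(1)}$ Directions}\label{sec:lower}

We next show that the exponent in Theorem~\ref{thm:main} is optimal for Euler curves.
A direction \define{distinguishes} two shapes if it gives different answers for them.

\begin{lem}\label{lem:hitting}
Let $K_0$ and $K_g$, $g\in G$, be shapes in the class, with $K_g\ne K_0$.
Suppose that no direction distinguishes $K_0$ from more than $M$ of the $K_g$.
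Then any set of directions that distinguishes $K_0$ from all other shapes in the class has at least $|G|/M$ elements.
In particular $N\ge|G|/M$.
\end{lem}

\begin{proof}
The first statement is a count.
If the directions that a strategy uses on $K_0$ fail to distinguish it from $K_g$, then the strategy runs identically on both shapes, and it errs on one of them.
\end{proof}

The following example is the model for our construction.

\begin{ex}
Inside a solid in $\R^3$, hollow out a long thin triangular bipyramid, but leave its axis in place as a wire.
By~\eqref{eq:open}, the cavity and the wire make opposite contributions to the Euler curve.
They cancel exactly whenever the highest point of the cavity is an end of the wire.
So the change can be seen only from directions nearly perpendicular to the wire.
\end{ex}

In $\R^d$ the wire becomes a $(d-2)$-simplex.
We need almost $n^{d-1}$ possible wires on $n$ points, with few of them perpendicular to any one direction.

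\subsection{A Family of Simplices}

The points will come from a generic planar projection of a high-dimensional grid, a standard device in combinatorial geometry; see~\cite{EFPR}.
Let $d\ge3$, write $\R^d=\R^{d-2}\times\R^2$, and fix affinely independent points $c_1,\dots,c_{d-1}\in\R^{d-2}$.
Let $m,D\ge2$ be integers and put $\Gamma=\{0,\dots,m-1\}^D$.
Choose a linear map $\Phi\colon\R^D\to\R^2$ that sends every linearly independent pair of integer vectors to a linearly independent pair.
Almost every linear map has this property, and any such map is injective on $\Z^D$.
Define
\[
a_i(x)=(c_i,\,m^i\Phi x),\qquad 1\le i\le d-1,\quad x\in\Gamma.
\]
For $g=(x_1,\dots,x_{d-1})\in G=\Gamma^{d-1}$, let $\sigma_g$ be the simplex with vertices $a_i(x_i)$.
Its affine hull is the graph of an affine map $s_g\colon\R^{d-2}\to\R^2$.
We scale $\Phi$ so that the linear part of every $s_g$ has norm less than $1$.

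Put $\Lambda=\sum_im^{-i}$, $\lambda_i=m^{-i}/\Lambda$ and $c=\sum_i\lambda_ic_i$.
The point
\[
b_g=\sum_i\lambda_ia_i(x_i)=\big(c,\ \Lambda^{-1}\Phi(x_1+\dots+x_{d-1})\big)
\]
lies in $\sigma_g^\circ$.
There are $m^{D(d-1)}$ simplices, but $b_g$ takes at most $(dm)^D$ values.

\begin{lem}\label{lem:perp}
No direction is perpendicular to more than $M=m^{2(d-2)}$ of the simplices $\sigma_g$.
\end{lem}

\begin{proof}
If $v=(v',v'')$ is perpendicular to $\sigma_g$, then
\[
v''\cdot\Phi(m^ix_i-mx_1)=v'\cdot(c_1-c_i),\qquad 2\le i\le d-1.
\]
We have $v''\ne0$, since otherwise these equations force $v'=0$ too.
Fix $v$ and $i$.
The integer vectors $z$ with $v''\cdot\Phi z=v'\cdot(c_1-c_i)$ lie on a line, because $\Phi$ sends all their differences into the line perpendicular to $v''$.
Some coordinate is injective on that line, and each coordinate of $m^ix_i-mx_1$ takes at most $m^2$ values.
So there are at most $m^2$ possibilities for this vector.
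It determines $x_1$, by reduction modulo $m^2$, and then $x_i$.
Multiplying over $i$ gives the bound.
\end{proof}

\subsection{The Shapes}

Let $u_1,u_2,u_3$ be unit vectors in the factor $\R^2$ with sum zero.
For $\eps>0$ define
\[
P_g=\conv\big(\sigma_g\cup\{b_g+\eps u_1,\ b_g+\eps u_2,\ b_g+\eps u_3\}\big).
\]
The simplex and the triangle span complementary affine subspaces, and $b_g$ is in the relative interior of both.
So $P_g$ is a simplicial $d$-polytope, whose proper faces are the joins of a proper face of the simplex with a proper face of the triangle, empty faces being allowed.
In particular $\sigma_g^\circ\subset P_g^\circ$, and the proper faces of $\sigma_g$ are faces of $P_g$.

Call the points $a_i(x)$ and $b_g+\eps u_j$ \define{anchors}, and let $A$ be the set of anchors, so that $|A|\le4(dm)^D$.
Write $\max_Pv$ for the greatest height of a point of $P$ in direction $v$, and set
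\[
O_g=\{v\in S^{d-1}\mid \textstyle\max_{P_g}v>\max_{\sigma_g}v\}.
\]
We fix $\eps$ so small that the triangles about distinct points $b_g$ are disjoint, and that the following hold.
\begin{enumerate}
\item[(a)] The only anchors in $P_g$ are its vertices.
\item[(b)] The set $O_g$ lies within distance $1/10$ of the circle of directions perpendicular to $\sigma_g$, and no direction lies in more than $M$ of the sets $O_g$.
\end{enumerate}
Condition (a) holds for small $\eps$ because $P_g$ shrinks to $\sigma_g$, which has just one point above each $c_i$ and one above $c$.
For (b), note that $v\in O_g$ implies
\[
\textstyle\sum_i\lambda_i\big(\max_{\sigma_g}v-v\cdot a_i(x_i)\big)=\max_{\sigma_g}v-v\cdot b_g<\eps.
\]
So $O_g$ lies in any given neighborhood of the circle once $\eps$ is small.
By Lemma~\ref{lem:perp}, any $M+1$ of these circles have empty intersection.
By compactness, so do small neighborhoods of them.

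To make the anchors observable we attach a small hole to each.
Give $b_g+\eps u_j$ the \define{axis} $u_j$.
Give $a_i(x)$ a unit axis $w_i$ in the factor $\R^{d-2}$ such that $w_i\cdot c_i>w_i\cdot c_l$ for all $l\ne i$.
For $y\in A$, let $T_y$ be a regular $d$-simplex of edge length $\eta$, with one vertex at $y$ and with its center on the ray from $y$ along the axis.
The edges at $y$ make the angle $\arccos\sqrt{(d+1)/(2d)}<\pi/4$ with the axis.
This has the following consequence.
\begin{enumerate}
\item[(c)] For each vertex $y$ of $P_g$ there is an affine function $\phi_y$, independent of $\eta$, that vanishes at $y$, is negative on $P_g\setminus\{y\}$ and is positive on $T_y\setminus\{y\}$.
\end{enumerate}
For $y=a_i(x_i)$ take $\phi_y(p)=w_i\cdot(p-y)$.
For $y=b_g+\eps u_j$ take $\phi_y(p',p'')=u_j\cdot(p''-s_g(p'))-\eps$, whose gradient is within $\pi/4$ of $u_j$.

Finally, let $\Pi$ be a regular $d$-simplex with all anchors in its interior, and define
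\[
K_0=\Pi\setminus\bigcup_{y\in A}T_y^\circ,\qquad K_g=(K_0\setminus P_g^\circ)\cup\sigma_g.
\]
Let $X$ consist of the vertices of $\Pi$ and of all the $T_y$, so that $|X|\le5(d+1)(dm)^D$.
Every vertex of a complex in the class must be observable, so we have to triangulate these shapes without adding vertices.

\begin{lem}\label{lem:triangulate}
If $\eta$ is small enough, then for each $g$ the polytopes $P_g$ and $T_y$, $y\in A$, have disjoint interiors, and $K_0$ and $K_g$ are shapes of complexes with vertex set $X$.
\end{lem}

\begin{proof}
We use two standard facts~\cite{DRS}.
First, a function $\omega\colon X\to\R$ induces a polytopal subdivision of $\conv X$, in which $\conv S$ is a cell whenever some affine function is at most $\omega$ on $X$ with equality exactly on $S$.
Second, a polytopal subdivision can be refined to a triangulation with the same vertices.
Such a refinement does not subdivide any face that is already a simplex.

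Fix $g$, and let $A_0$ be the vertex set of $P_g$.
For $\tau>0$ the function $F(p)=\dist(p,P_g)^2+\tau|p|^2$ is differentiable and strictly convex.
For $y\in A\setminus A_0$ let $\ell_y$ be its tangent affine function at $y$, and for $y\in A_0$ let $\ell_y=\tau\phi_y$.
We claim that for small $\tau$,
\[
\ell_{y'}(y)<\ell_y(y)\qquad\text{for all distinct }y,y'\in A.
\]
If neither anchor is in $A_0$, this is strict convexity.
If both are, it follows from (c).
In the other two cases it is enough to check the inequality at $\tau=0$, using (a).
If only $y'$ is in $A_0$, it reads $0<\dist(y,P_g)^2$.
If only $y$ is in $A_0$, let $p$ be the point of $P_g$ nearest to $y'$. Then
\[
\ell_{y'}(y)=2(y'-p)\cdot(y-p)-|y'-p|^2<0=\ell_y(y).
\]

Fix such a $\tau$.
For small $\eta$ the simplices $T_y$ are disjoint and interior to $\Pi$, and $\ell_{y'}<\ell_y$ on all of $T_y$.
Moreover $\ell_y>0$ on $T_y\setminus A_0$, by (c) if $y\in A_0$ and by continuity otherwise.
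Let $\omega=\ell_y$ on the vertices of $T_y$, and let $\omega$ be a large constant on the vertices of $\Pi$.
Then $\ell_y$ shows that $T_y$ is a cell of the induced subdivision of $\Pi$, and the zero function shows that $P_g$ is a cell.

Refine to a triangulation.
Deleting the $d$-simplices $T_y$ gives $K_0$.
To obtain $K_g$, delete also every simplex that meets $P_g^\circ$, and add $\sigma_g$, whose proper faces are present in the boundary of $P_g$.
Since $G$ is finite, one value of $\eta$ serves for all $g$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $d\ge3$ and $\delta\le1/3$.
For all $k$ large enough in terms of $d$, there is a shape in $\cK(d,\delta,k)$ that cannot be distinguished from the other shapes in the class by fewer than $k^{d-1}e^{-O_d(\sqrt{\log k})}$ Euler curves.
Consequently, for fixed $d$ and $\delta$,
\[
N_{\ECT}(d,\delta,k)=k^{d-1+o(1)}\qquad\text{as }k\to\infty.
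\]
\end{thm}

\begin{proof}
By~\eqref{eq:open} and additivity,
\[
\ECT(K_0)(v,t)=\one[t\ge\textstyle\min_\Pi v]-(-1)^d\displaystyle\sum_{y\in A}\one[t\ge\textstyle\max_{T_y}v].
\]
Since $\dim\sigma_g=d-2$ has the same parity as $d$, we also have
\[
\ECT(K_g)(v,t)-\ECT(K_0)(v,t)=(-1)^d\big(\one[t\ge\textstyle\max_{\sigma_g}v]-\one[t\ge\max_{P_g}v]\big).
\]
Thus $v$ distinguishes $K_g$ from $K_0$ only if $v\in O_g$.

We check observability.
The jumps due to the holes all have the same sign and occur above $\min_\Pi v$, so there is no cancellation in the Euler curves of $K_0$.
Seen from its center, the vertices of a regular simplex are more than $\pi/2$ apart.
So each vertex is the highest one throughout a ball of directions of radius $\pi/4$, and the lowest one throughout the opposite ball.
Every $x\in X$ is therefore observable in $K_0$ throughout some ball $B(w,\pi/4)$.

For $K_g$, let $e$ be a unit vector parallel to $\sigma_g$ with $e\cdot w\ge0$.
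Move $w$ a distance $\pi/4-1/3$ toward $e$, stopping if it reaches $e$.
The ball of radius $1/3$ about the new point lies in $B(w,\pi/4)$.
Its distance from $e^\perp$ is at least $\pi/4-2/3>1/10$, so by (b) it misses $O_g$.
Hence $x$ is $\delta$-observable in $K_g$ as well.

Now take
\[
D=\big\lceil\sqrt{\log k}\,\big\rceil,\qquad m=\Big\lfloor\frac1d\Big(\frac{k}{5(d+1)}\Big)^{1/D}\Big\rfloor.
\]
For large $k$ we have $m,D\ge2$ and $|X|\le k$, so all our shapes lie in $\cK(d,\delta,k)$.
Moreover $m\le e^{\sqrt{\log k}}$ and $m^D\ge k/\big(5(d+1)(2d)^D\big)$.
By (b) and Lemma~\ref{lem:hitting}, the number of directions needed for $K_0$ is at least
\[
|G|/M=m^{D(d-1)-2(d-2)}\ge k^{d-1}e^{-O_d(\sqrt{\log k})}.
\]
The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}[Known Vertices]
All the complexes in this proof have the same vertex set.
So the exponent in Theorem~\ref{thm:known-vertices} is optimal too, even if each query returns a whole Euler curve.
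\end{rmk}

\section{Lower Bounds for Both Transforms}

Homology detects the cavities of Section~\ref{sec:lower} from every direction, so persistence diagrams call for other examples.
All complexes in this section lie in both $\cK(d,\delta,k)$ and $\cK^H(d,\delta,k)$.
Equal diagrams give equal Euler curves, so it is enough to argue with diagrams.

\subsection{Dimensions Two and Three}

\begin{thm}\label{thm:low-dim}
Let $d\in\{2,3\}$ and fix $\delta\le1/3$.
For either transform, $N(d,\delta,k)=\Theta(k^{d-1})$ as $k\to\infty$.
\end{thm}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}.
Let $m=\lfloor k/4\rfloor\ge2$.

For $d=2$, consider $a=(0,0)$, $a'=(1,3\eps)$, $b=(2,\eps)$ and $b'=(3,0)$.
The segments $ab$ and $a'b'$ are disjoint, and so are $ab'$ and $a'b$.
The diagrams of a union of disjoint segments record only the lower end of each segment.
So only directions close to the vertical distinguish the two pairings, and every endpoint is observable throughout a half-circle.
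Let $K_0$ consist of $m$ well-separated copies of the first pairing, placed along pairwise nonparallel lines.
Let $K_i$ be the result of switching the $i$-th copy.
For small $\eps$, Lemma~\ref{lem:hitting} applies with $M=1$ and gives $N\ge m$.

For $d=3$, choose generic points $p_1,\dots,p_m$ near the origin and $q_1,\dots,q_m$ near $e_3$.
Three edges of a bipartite graph form a forest, so any three of the vectors $q_j-p_i$ are linearly independent.
Replace each point by a very short edge, with no four of the resulting vertices coplanar.
Every graph on these vertices is then embedded.
Form $K_0$ by adding, for each $(i,j)$, two edges that match the ends of the edge at $p_i$ with the ends of the edge at $q_j$.
Form $K_{ij}$ by switching that matching.

In any of these graphs, and for $v\in B(e_3,1/3)$, each upper vertex enters the filtration together with $m\ge2$ edges from below.
So the Euler curve drops at its height.
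The lower vertices are observable throughout $B(-e_3,1/3)$ for the same reason.

Suppose that $v$ is not nearly perpendicular to $q_j-p_i$.
Then one of the two short edges is present before either end of the other one appears.
At every level, the induced subgraphs of $K_0$ and $K_{ij}$ therefore have the same number of edges and the same partition of the vertices into components.
These data determine the diagrams of a filtered graph.
If the short edges are short enough, Lemma~\ref{lem:hitting} applies with $M=2$ and gives $N\ge m^2/2$.
\end{proof}

A simpler example shows that in the plane the exponent of $1/\delta$ in Theorem~\ref{thm:main} is optimal as well.

\begin{prop}\label{prop:delta}
If $\delta\le1/3$ and $k$ is large enough in terms of $d$ alone, then $N(d,\delta,k)=\Omega_d(\delta^{1-d})$ for either transform.
\end{prop}

\begin{proof}
Let $X\subset S^{d-1}$ be a maximal set with pairwise distances at least $2\delta$, so that $|X|=\Omega_d(\delta^{1-d})$.
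Triangulate $K_0=\conv X$ and $K_x=\conv(X\setminus\{x\})$ without new vertices.
Each of these polytopes has one critical value in direction $v$, the height of its vertices nearest to $-v$.
So a vertex $y$ is observable throughout $B(-y,\delta)$.
By maximality, every point of the sphere is within $2\delta$ of $X$, and every point of $X$ is within $4\delta$ of another.
Hence the vertices observable in $B(v,\delta)$ lie in $B(-v,7\delta)$, and there are $O_d(1)$ of them.
Finally, $v$ distinguishes $K_x$ from $K_0$ only if $x$ is the unique lowest point of $X$.
Apply Lemma~\ref{lem:hitting} with $M=1$.
\end{proof}

\subsection{Two Rounds of Directions}

Our last result shows that the step from the exponent $d$ to the exponent $d-1$ requires more than two rounds.

\begin{thm}\label{thm:two-round}
Fix $d\ge3$ and $\delta\le1/3$.
For either transform, $N^{(2)}(d,\delta,k)=\Theta(k^d)$ as $k\to\infty$.
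\end{thm}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}.
For the lower bound we construct a family of shapes that all give the same answers in the first round.

\emph{The points.}
Let $m=\lfloor(k-2)/4\rfloor$, and let $X$ consist of the points
\[
(t,t^2,\dots,t^{d-1},t^{d+1}),\qquad t\in\Z,\quad|t|\le m.
\]
This curve is an analogue of the cubic in the classical orchard problem.
Let $\pi$ forget the last coordinate.
The points of $\pi(X)$ are in convex position, and any $d$ of them are affinely independent.
Hyperplanes correspond to nonconstant polynomials of degree at most $d+1$ with no $t^d$ term.
So each set $g$ of $d+1$ points whose parameters sum to zero spans a nonvertical hyperplane $H_g$, which contains no other point of $X$.
There are at least $\binom{\lfloor m/d\rfloor}{d}=\Omega_d(k^d)$ such sets.
After a generic projective transformation close to the identity, these properties persist and no two of the $H_g$ are parallel.

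The affine dependence of $g$ is unique up to scale and has no zero coefficient.
Its signs give a partition $g=g^+\sqcup g^-$, which is also the Radon partition of $\pi(g)$.
The only hyperplane that weakly separates $g^+$ from $g^-$ is $H_g$.
Now perturb the last coordinates so that every $g$ becomes affinely independent.
Let $O_g$ be the set of directions in which some sublevel set meets $g$ in exactly $g^+$ or exactly $g^-$.
By compactness, if the perturbation is small then $O_g$ is close to the two normals of $H_g$.
The sets $O_g$ are then pairwise disjoint, and they remain so if an invertible linear map is applied to $X$.

\emph{The shapes.}
Let $V$ be the first-round set of a correct two-round strategy.
We may place our coordinate axes so that $V$ is at distance at least $\theta$ from $\pm e_d$, for some $0<\theta\le1/3$.
Multiply the last coordinates of $X$ by a small $\eta>0$.
A triangulation $\cT$ of $\pi(X)$ lifts to a complex $L_\cT$ on $X$, the graph of a piecewise linear function.
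Let $K_\cT$ be $L_\cT$ together with the edges $[x,x+Re_d]$ for $x\in X$, where $R$ is large.
We call the points $x+Re_d$ tips.
The complex $K_\cT$ has at most $k$ vertices.

We claim that if $\eta$ is small, $v$ is at distance at least $\theta$ from $\pm e_d$, and $S$ is a nonempty sublevel set of $X$ in direction $v$, then $L_\cT[S]$ is contractible.
Suppose that a proper subset $S$ occurs for arbitrarily small $\eta$.
In the limit we obtain a hyperplane of $\R^{d-1}$ that weakly separates $\pi(S)$ from $\pi(X\setminus S)$.
The points on it are affinely independent, so it can be moved to separate the two sets strictly.
Hence $\cT[\pi(S)]$ is a deformation retract of the intersection of $\conv\pi(X)$ with a half-space.
There are finitely many subsets $S$, so the claim follows.

For such $v$, each sublevel subcomplex of $K_\cT$ consists of isolated tips and at most one further component, which is contractible.
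Its partition into components does not depend on $\cT$, so neither do the diagrams.
In particular all the $K_\cT$ give the same answers on $V$.

To check observability, fix $x\in X$, choose another $x'\in X$, and let $w$ be the horizontal unit vector along $\pi(x)-\pi(x')$.
Let $v\in B\big((w-e_d)/\sqrt2,\,1/3\big)$.
Then $v$ is at distance more than $\theta$ from $\pm e_d$.
For small $\eta$ and large $R$, all tips are lower than all points of $X$, and $x'$ is lower than $x$.
So the Euler curve rises at each tip and drops at $x$.
Thus every $K_\cT$ lies in both classes.

\emph{The second round.}
Fix $g$.
The polytope $\conv\pi(g)$ has two triangulations with the same boundary.
One consists of the subsets of $g$ that do not contain $g^+$, and the other of those that do not contain $g^-$.
Add the remaining points one at a time, joining each to the boundary faces that it sees.
This extends the two triangulations in the same way, to $\cT^+$ and $\cT^-$.
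The shapes $K_{\cT^+}$ and $K_{\cT^-}$ differ because $g$ is affinely independent.

Let $J$ be the abstract complex obtained from either of them by adding all subsets of $g$.
Then $J\setminus K_{\cT^\pm}$ consists of the subsets of $g$ that contain $g^\pm$.
For any vertex set $S$ with $S\cap g\ne g^\pm$, the complex $J[S]$ either equals $K_{\cT^\pm}[S]$ or collapses onto it through the free face $g^\pm$.
So for $v\notin O_g$, both shapes have the same diagrams as $J$.
The second-round set is the same for all $\cT$, and it must therefore meet each of the $\Omega_d(k^d)$ disjoint sets $O_g$.
\end{proof}

\section{Future Directions}

Several questions are left open by these results.

\begin{itemize}
\item For $d\ge3$ and fixed large $k$, Proposition~\ref{prop:delta} and Theorem~\ref{thm:main} place the best exponent of $1/\delta$ between $d-1$ and $(d-1)^2$.
We used the conditions defining $\cK(d,\delta,k)$ only to find the vertices.
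Can further use of them give the bound $O_d((k/\delta)^{d-1})$?

\item Our strategy extracts only Euler characteristics from a persistence diagram.
Theorem~\ref{thm:low-dim} shows that this does not affect the order of growth in $k$ when $d\le3$.
Does the PHT admit an exponent smaller than $d-1$ in higher dimensions?

\item Can the factor $e^{-O_d(\sqrt{\log k})}$ in Theorem~\ref{thm:lower} be removed for $d\ge4$?

\item For $d\geq3$, two rounds give the exponent $d$ and unlimited rounds give $d-1$.
How many rounds are needed to reach the smaller exponent?
\end{itemize}

\end{document}
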